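# Cohomology and Calabi–Yau wall crossing for plane curves of every degree prime to three

Claude

*Autonomous unpublished manuscript*

**Abstract.** For plane quartics, Ascher and Lee resolved the wall crossing between Hacking's compactification and the K-moduli stack, computed the Betti numbers of Hacking's compactification, and proved that its cycle class map is an isomorphism. We prove all three results for every degree $d\ge4$ not divisible by $3$. The Betti numbers are given by an explicit finite sum over Markov triples.

## 1. Introduction

We work over $\mathbb C$. Chow groups and cohomology have rational coefficients. Let $\mathcal P=\mathcal P_d^{\rm CY}$ be the stack of boundary polarized Calabi–Yau degenerations $(X,\frac3dD)$ of plane curves of degree $d$ [ABB]. It has two distinguished open substacks: Hacking's stack $\mathcal P^H$ [Ha], and the K-moduli stack $\mathcal P^K$ for the coefficient $\frac3d-\epsilon$ [ADL]. Their moduli spaces form a diagram $P^H\to P\leftarrow P^K$.

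**Previous results.** For $d=4$, Ascher and Lee [AL, Theorems 1.1 and 1.2] proved the following.

- A smooth proper Deligne–Mumford stack resolves $\mathcal P^H\dashrightarrow\mathcal P^K$ by weighted blowups. Its coarse space is the normalization of $P^H\times_PP^K$.
- The cycle class map of $\mathcal P^H$ is an isomorphism.
- The even Betti numbers of $\mathcal P^H$ are $1,2,4,5,4,2,1$.

They also gave a presentation of the Chow ring, and stated the expectation that such a resolution exists in every degree. The later papers [Bi, DG] again concern quartics. For general $d$, Kirwan's method [Ki] handles the GIT quotient, and Hacking proved that $\mathcal P^H$ is smooth when $3\nmid d$. To my knowledge, the three results above were not known in any degree $d>4$ prime to $3$.

**New results.** Throughout, $d\ge4$ and $3\nmid d$. Let $\mathcal Z\subset\mathcal P^H$ be the locus where $X$ is reducible. A *Kirwan-type* weighted blowup is a stack-theoretic weighted blowup [QR], followed by removal of the strict transform of the points that specialize into the centre.

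**Theorem A.** *The locus $\mathcal Z$ is smooth, with components of codimension one or two. Let $\Phi:\widehat{\mathcal P}\to\mathcal P^H$ be the weighted blowup along $\mathcal Z$ with weight two.*

1. *The stack $\widehat{\mathcal P}$ is smooth, proper and Deligne–Mumford. Its birational map to $\mathcal P^K$ extends to a morphism $\Psi$.*
2. *Near each connected component of the non-klt locus of $P$, the map $\Psi$ is a Kirwan-type weighted blowup of the strictly polystable locus. If that locus is empty there, $\Psi$ is a weighted blowup of the non-klt locus.*
3. *The coarse space of $\widehat{\mathcal P}$ is the normalization of the main component of $P^H\times_PP^K$.*

**Theorem B.** *The cycle class maps of $\mathcal P^H$ and $\widehat{\mathcal P}$ are isomorphisms. In particular their odd cohomology vanishes.*

The formula for the Betti numbers needs some notation. Put $[k]=(q^k-1)/(q-1)$. A *Markov triple* $\tau=(a_1\le a_2\le a_3)$ is a positive integer solution of $\sum a_i^2=3a_1a_2a_3$. For $m\in\mathbb R^3$ put $|m|=\sum a_i^2m_i$. Let $M_\tau=\{m:|m|=0\}$, and let $N_\tau$ be its dual, a quotient of $\mathbb R^3$. Let $e_i$ be the standard basis, let $\mathbf 1=(1,1,1)$, and let $\mathfrak S_\tau$ be the group of permutations fixing $\tau$. Define subsets of $M_\tau$ by
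$$
\begin{aligned}
\mathsf W&=\{m-\tfrac d3\mathbf 1:\ m\in\mathbb N^3,\ |m|=d\,a_1a_2a_3\},\\
\mathsf R&=\{m-e_i:\ 1\le i\le 3,\ m\in\mathbb N^3,\ m_i=0,\ |m|=a_i^2\},\\
\mathsf S&=\{p_i:\ a_i>1\},\qquad\text{where } p_i=\tfrac{3a_1a_2a_3}{a_i^2}e_i-\mathbf 1 .
\end{aligned}
$$
For such a set $\mathsf A$ and $\lambda\in N_\tau$, let $\mathsf A^{\ge}(\lambda)$ and $\mathsf A^{>}(\lambda)$ count the elements on which $\lambda$ is nonnegative, respectively positive. For $\lambda\ne0$ set
$$
f_\tau(\lambda)=\frac{q^{\mathsf S^\ge(\lambda)-\mathsf R^\ge(\lambda)}}{(q-1)^2}\cdot
\begin{cases}
q/(q+1)&\text{if a transposition in $\mathfrak S_\tau$ fixes }\lambda,\\
1/q&\text{if $a_3>1$ and }\langle\lambda,p_3\rangle=0,\\
1&\text{otherwise.}
\end{cases}
$$
Set $f_\tau(0)=f_\tau(-e_3)$, except that $f_{(1,1,1)}(0)=1/(q^3(q^2-1)(q^3-1))$. The lines orthogonal to the elements of $\mathsf W\cup\mathsf R\cup\mathsf S$ cut $N_\tau$ into a fan $\Sigma_\tau$. Evaluating at a relative interior point of each cone, including the zero cone, put
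$$
\Delta_\tau=\sum_{\sigma\in\Sigma_\tau/\mathfrak S_\tau}(-1)^{\dim\sigma}f_\tau(\sigma)\,[\mathsf W^\ge(\sigma)].
$$
This sum is unchanged by an invariant refinement of the fan.

Let $\mathcal L$ be the set of pairs $(\tau,\ell)$, with $\ell$ taken modulo $\mathfrak S_\tau$, such that:

- $a_3\le d$;
- $\ell\subset M_\tau$ is a line through $0$ whose two open halves $\ell_\pm$ both meet $\mathsf W$;
- $\ell$ is not $\mathfrak S_\tau$-conjugate to $\mathbb Rp_1$ or $\mathbb Rp_2$.

Write $\ell=\lambda^\perp$. Put $c_\ell=2$ if $\ell=\mathbb Rp_3$, and $c_\ell=1$ otherwise. Put
$$
\alpha_\pm=\#(\mathsf W\cap\ell_\pm)-\#(\mathsf R\cap\ell_\pm),\qquad m_\pm=(\mathsf W^>+\mathsf S^>-\mathsf R^>)(\pm\lambda),
$$
$$
B_\ell=\frac{[c_\ell][\alpha_+][\alpha_-]}{q-1},\qquad Z_\ell=[\alpha_+][\alpha_-][m_+][m_-].
$$
There is one exception, the line $\ell_0=\mathbb Rp_3$ for $\tau=(1,1,2)$. There $m_+=m_-=m$, and we put
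$$
B_{\ell_0}=\frac{[\alpha_+][\alpha_-]}{q-1},\qquad Z_{\ell_0}=[\alpha_+][\alpha_-]\frac{[m][m+1]}{[2]}.
$$

**Theorem C.** *We have*
$$
\sum_i b_{2i}(\mathcal P^H)\,q^i=\sum_{\tau:\ a_3\le d}\Delta_\tau+\sum_{\ell\in\mathcal L}(B_\ell+Z_\ell).
$$
*For $\widehat{\mathcal P}$ one adds $q\sum_{c_\ell=2}Z_\ell$. In particular, the even Betti numbers of $\mathcal P^H$ for $d=5$ are*
$$1,3,8,12,15,17,18,17,15,12,8,3,1.$$
*For $d=7$ they are*
$$1,3,7,12,16,21,26,31,36,42,47,52,56,57,$$
*followed by the same list reversed.*

For $d=4$ these theorems recover the three results of [AL] listed above. We do not treat $3\mid d$, and we do not give presentations of the Chow rings. The quartic Chow ring is generated by divisors and one class of degree two. This already fails for quintics, where $\dim A^1=3$ and $\dim A^2=8$.

The local model of §3 generalizes the explicit quartic slice in [AL, §5.4]; see also [ABB, §8]. The count in §6 is inspired by Kirwan's stratification and by Halpern-Leistner's degeneration spaces [HL]. It uses the log canonical threshold as a Morse function.

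## 2. Preliminaries

We use the following known results.

**(P1)** [ABB, Theorem 1.3, the paragraph after it, and Proposition 8.7]. The stack $\mathcal P$ is smooth, of finite type, with affine diagonal and projective good moduli space $P$. The maps $P^H\to P$ and $P^K\to P$ are projective and birational. Pairs with the same image in $P$ have crepant birational sources.

**(P2)** [Ha, Theorems 7.1 and 7.2]. In any degree prime to $3$, Hacking's stack is smooth, proper and Deligne–Mumford. Each surface in it is either a *Manetti surface*, meaning a klt degeneration of $\mathbb P^2$, or of *type B*. A type B surface is a union $X_1\cup_CX_2$ of two normal surfaces along $C\cong\mathbb P^1$.

**(P3)** [HP; Ha, §§3 and 8]. Each Manetti surface is obtained from some $X_\tau=\mathbb P(a_1^2,a_2^2,a_3^2)$ by smoothing some of its singular points. Only finitely many have bounded index. The singularities have type $\frac1{c^2}(1,c\kappa-1)$, where the index $c$ is prime to $3\kappa$.

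The $\mathbb Q$-Gorenstein deformations are unobstructed. Those of $X_\tau$ have one smoothing parameter for each singular point. Write $-K_X=3H$. Members of $|nH|$ are said to have *degree* $n$. They form a projective space of dimension $\binom{n+2}2-1$, compatibly with families.

The group $\operatorname{Aut}X_\tau$ is connected, with roots $\mathsf R$ and Weyl group $\mathfrak S_\tau$. The weights of $H^0(dH)$, normalized by the canonical linearization of $-K$, are $\mathsf W$. The local equation $\xi\eta=\zeta^{a_i}+s$ shows that the $i$-th smoothing parameter has weight $a_ip_i$.

**(P4)** [HKW, Theorems 1.1–1.3]. Let $\{a,c,b\}$ and $\{a,c,b'\}$ be Markov triples with $a\le c$ and $b<b'$. Then $b+b'=3ac$ and $b\le c<b'$. Consider the *mutation pencil*
$$
Q_{s,t}=\{uu'=sy^b+tz^{b'}\}\subset\mathbb P(a^2,c^2,b',b),\qquad [s:t]\in\mathbb P^1,
$$
where $\mathbb G_m$ has weights $\pm(-1,1,0,0)$ on $(u,u',y,z)$.

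The members $Q_{1,0}$ and $Q_{0,1}$ are the toric surfaces of the two triples. On them $\mathbb G_m$ acts by a cocharacter orthogonal to the $p_i$ belonging to $b$, respectively $b'$. If $b=1$, the other members are equivariantly isomorphic to $Q_{1,0}$. If $b>1$, they are copies of a single non-toric surface, whose singularities have indices $a$ and $c$. Every non-toric Manetti surface with a $\mathbb G_m$-action arises in this way. Its Cox ring, given by the displayed equation, shows that $\mathbb G_m$ is its own centralizer.

**(P5)** [BLX, Theorem A.2; ABB, §4; BHJ]. Let $D$ have degree $n$ on a Manetti surface $X$, and suppose $r=1/\operatorname{lct}(X;D)\ge n/3$. Each divisorial lc place of $(X,\frac1rD)$ is induced by a test configuration whose central fibre $(X_0,\frac1rD_0)$ is integral and slc. (Add a general divisor to reach the Calabi–Yau case.)

Now take any test configuration with klt central fibre, with action $\lambda$ and valuation $v_\lambda$. Put
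$$A(\lambda)=A_X(v_\lambda),\qquad \operatorname{wt}(\lambda)=v_\lambda(D)-\tfrac n3A(\lambda),$$
where $A_X$ is log discrepancy. Then $\operatorname{wt}(\lambda)$ is the weight of the equation of $D_0$. Also $-A(\lambda)$ is the least slope of a weight on the anticanonical ring of $X_0$. On $X_\tau$ this gives $A(\lambda)=\max_i\langle-\lambda,p_i\rangle$. Our convention is that limits retain the terms of lowest weight.

We write $\mathsf E$ for the Hodge–Deligne polynomial, extended to quotient stacks, with $\mathsf E(\mathbb A^1)=q$. It is additive. It is multiplicative for affine and projective space fibrations, and for torsors under connected groups.

**Lemma 2.1.** *Let $(\mathcal X,\mathcal D)$ be a family over a pointed smooth curve, with $-K_{\mathcal X}$ relatively ample, $\mathcal D\sim_{\mathbb Q}-\frac n3K_{\mathcal X}$ and $3\nmid n$. Suppose the general fibre is a Manetti surface with a divisor of degree $n$. If the special fibre $(X,\epsilon D)$ is slc for some $\epsilon>0$, then $X$ is Manetti or of type B.*

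*Proof.* Add to $\mathcal D$ a general member of $|-kK_{\mathcal X}|$, with $k$ large and divisible. With coefficient slightly greater than $3/(n+3k)$, the resulting family is KSBA stable. Its general fibre lies in Hacking's stack of degree $n+3k$. By properness and uniqueness of stable limits, so does the special fibre. Apply (P2). ∎

The lemma applies to every point of $\mathcal P$. It also shows that $X_0$ in (P5) is Manetti. Let $\mathcal P^{\rm klt}\subset\mathcal P^M\subset\mathcal P$ be the open loci where $(X,\frac3dD)$ is klt, respectively where $X$ is Manetti. Let $\mathcal M$ be the stack of Manetti surfaces whose singular points all have index at most $d$.

**Lemma 2.2.** *Let $D$ have degree $n\le d$ on a Manetti surface $X$, with $3\nmid n$.*

1. *At a point of index $c>d$, every monomial $\xi^i\eta^j$ in the orbifold equation of $D$ satisfies $i\equiv j\pmod c$ and $i+j>2n/3$. In particular, all surfaces in $\mathcal P^M$ lie in $\mathcal M$.*
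2. *If $X\in\mathcal M$ and $r=1/\operatorname{lct}(X;D)\ge n/3$, then the degeneration $X_0$ along any divisorial lc place of $(X,\frac1rD)$ lies in $\mathcal M$.*

*Proof.* (1) This is the argument behind Hacking's index bound. The relation $3D+nK_X\sim0$ gives
$$3(i+(c\kappa-1)j)\equiv nc\kappa\pmod{c^2}.$$
Hence $i\equiv j\pmod c$. If $i\neq j$, then $i+j\ge c>n$. If $i=j$, then $3i\equiv n\pmod c$ and $3i\ne n$, so $3i>n$. Thus $(X,\frac3nD)$ is not lc.

(2) We have $v_\lambda(D_0)=rA(\lambda)$, and every component of $D_0$ has multiplicity at most $r$. Suppose the largest index $c$ on $X_0$ exceeds $d$. The test configuration smooths that point, so its smoothing parameter has positive weight.

*Case $X_0=X_\tau$.* Here $\langle\lambda,p_3\rangle>0$. The functional $2\lambda+\langle\lambda,p_3\rangle(e_1+e_2)$ vanishes on $p_3$, so it is a multiple of $e_1-e_2$. By (1), it is positive on the weights of all monomials $x^m$ of $D_0$. Therefore $m_1-m_2$ has the same nonzero sign for all of them. By (1) again, $x_1^c$ or $x_2^c$ divides the equation of $D_0$. Hence $r\ge c>n\ge m_3$ for every such $m$.

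Since $\langle\lambda,p_3\rangle>0$, we can write $\lambda=\lambda_ie_i+\lambda_3e_3$ with $i\in\{1,2\}$, $\lambda_i\ge0$ and $\lambda_3>0$. The equality $\lambda_im_i+\lambda_3m_3=r(\lambda_i+\lambda_3)$ forces $m_i>r$ for every $m$. This contradicts the bound on multiplicities.

*Case $X_0=Q_{1,1}$ non-toric.* After scaling, $\lambda$ has weights $(-1,1,0,0)$, and $A(\lambda)=3c/a$. The equation of $D_0$ is $(u')^kg(y,z)$ with $k=\operatorname{wt}(\lambda)\ge0$. The monomials $y^iz^j$ of $g$ satisfy $c^2k+b'i+bj=nac$. Thus $i<c$ and $r=\frac n3+k/A(\lambda)\le\frac{2n}3$.

At the point of index $c$, the orbifold coordinates are $y,z$. The case $i=j$ would give $3i\le n$, contrary to (1). So $j\ge c$ for every monomial, and $z^c$ divides $g$. Since $c>r$, this is a contradiction. ∎

## 3. The local structure of the wall

Let $x$ be a closed point of $\mathcal P$, with reductive stabilizer $G$ and tangent representation $V$. The slice theorems of Luna and [AHR] give a *chart* at $x$. This is a pointed smooth affine $G$-variety $U$ with maps $\mathcal P\leftarrow[U/G]\to[V/G]$, both pulled back from étale maps of good moduli spaces. We use coordinates on $V$ as functions on $U$. After shrinking, $U$ and $U^{G^0}$ are connected.

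**Proposition 3.1.** *Suppose $x=(X,D)$ is closed and not klt. Then $T=G^0$ is a two-dimensional torus, with a basis of characters $\chi_1,\chi_2$ permuted by $G$. There is a decomposition*
$$V=V_0\oplus V_1\oplus V_2\oplus V_3$$
*with $V_0=V^T$ and $V_1,V_2,V_3\neq0$. For $i=1,2$ the weights of $V_i$ are negative multiples of $\chi_i$, and $V_3$ has weight $\chi_1+\chi_2$. In the chart,*
$$
\mathcal P^{\rm klt}=\{v_1,v_2,v_3\ne0\},\qquad \mathcal P^M=\{v_3\ne0\},\qquad\mathcal P^H=\{v_1,v_2\ne0\}.
$$
*Up to interchanging $1$ and $2$, the stack $\mathcal P^K$ is either* (a) $\{v_3\ne0\}$ *or* (b) $\{v_1,v_3\ne0\}$.

Here each listed vector is required to be nonzero.

*Proof.* **Step 1: the stabilizer.** A klt pair $(X',D')$ has no nontrivial test configuration in $\mathcal P$. Indeed, the components of the central fibre are lc places of the plt pair $(X'\times\mathbb A^1,\frac3dD'\times\mathbb A^1+X'\times0)$. So the configuration is trivial in codimension one, and hence trivial because $-K$ is ample. Thus klt pairs are closed points. They are Hacking stable, so their stabilizers are finite.

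By (P1), some Hacking stable pair specializes to $x$. If $X$ were Manetti, that pair would lie on a Manetti surface. It would then be klt, and so equal to $x$. Therefore $X=X_1\cup_CX_2$ is of type B.

Some pair in $\mathcal P^K\subset\mathcal P^M$ also specializes to $x$. It is not klt, so by (P5) it degenerates to a pair in $\mathcal P^M$ with a nontrivial $\mathbb G_m$-action. This pair differs from $x$ and specializes to it. Hence $\dim G\ge2$.

The action of $G^0$ on $C$ fixes the nonempty finite set $D\cap C$, so its image is solvable. Its kernel is reductive and acts faithfully on the two normal lines at a general point of $C$. So $G^0$ is solvable and reductive, hence a torus $T$.

The image $T_i$ of $T$ in $\operatorname{Aut}X_i$ has dimension at most one. Otherwise $C+\frac3dD|_{X_i}$ would be the full toric boundary, whereas no coefficient of $\frac3dD$ equals $1$. It follows that $T=T_1\times T_2\cong\mathbb G_m^2$. Each factor acts trivially on one component, so $T$ fixes $C$ pointwise. The characters $\chi_i$ of the normal lines to $C$ in $X_i$ form a basis.

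In particular, every closed point of $\mathcal P$ has a stabilizer of dimension $0$ or $2$. The dimension is $0$ exactly for klt pairs.

**Step 2: the weights.** At a general point of $C$, the versal family is formally and equivariantly
$$\xi_1\xi_2=\phi(v,\zeta),\qquad \phi(tv,\zeta)=\chi_1(t)\chi_2(t)\,\phi(v,\zeta),$$
where $\zeta$ is a coordinate on $C$. Let $v\ne0$ have weight $\chi\ne0$. The line $\mathbb Cv$ lies in the nullcone, so it lifts to $U$. The surface $X_v$ is reducible exactly when $\phi$ vanishes on this line.

If $\phi$ does not vanish on it, then $k\chi=\chi_1+\chi_2$ for some integer $k>0$. So $\chi=\chi_1+\chi_2$.

If $\phi$ vanishes on it, then $(\ker\chi)^0$ fixes the double curve of $X_v$ pointwise, with normal characters $\chi_1$ and $\chi_2$. Were both nontrivial on this group, we could let it act on the two components independently. That would give a two-dimensional stabilizer, but $G_v$ has dimension one. So $\chi$ is a multiple of $\chi_1$ or of $\chi_2$.

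No two weights lie on opposite rays, since that would give nearby closed orbits with one-dimensional stabilizer. The weights positively span the plane, since the general orbit is closed with finite stabilizer. So they occupy exactly the rays through $-\chi_1$, $-\chi_2$ and $\chi_1+\chi_2$.

**Step 3: the first three loci.** The closed orbits with finite stabilizer are those with $v_1,v_2,v_3\ne0$. This identifies $\mathcal P^{\rm klt}$.

By its weight, $\phi$ vanishes on the irreducible set $\{v_3=0\}=U^T\times V_1\times V_2$. So all surfaces there are reducible. Step 2 applies at every point of $U^T$, and says that the vectors of exactly one of the three rays give irreducible surfaces. That ray must be the one belonging to $V_3$. Hence
$$F=U^T\times(V_3\setminus0)$$
parametrizes Manetti surfaces. Every point with $v_3\neq0$ is klt or specializes into $F$. Therefore $\mathcal P^M=\{v_3\ne0\}$.

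A Hacking stable pair with $v_3\ne0$ is klt, and one with $v_3=0$ has finite stabilizer. In both cases $v_1,v_2\ne0$. The quotient of $\{v_1,v_2\ne0\}$ is separated and irreducible. The quotient of the Hacking locus is open in it and proper over $U/\!/G$. So the two loci agree.

**Step 4: the K-locus.** Let $U^K\subset\{v_3\ne0\}$ be the preimage of $\mathcal P^K$. It has a good quotient by $T$ that is proper over $U/\!/T$. The quotient of the closed subset $F\cap U^K$ is therefore proper over $U^T$. It is also open in $U^T\times\mathbb P(V_3)$. So $F\cap U^K$ is either $F$ or empty. In the first case openness gives (a), since $\mathcal P^K$ contains all klt pairs.

In the second case all stabilizers on $U^K$ are finite, so its quotient is a separated orbit space. Suppose $U^K$ met both $\{v_1=0\}$ and $\{v_2=0\}$. Since $F$ is irreducible, $U^K$ would contain points $(v_1,0)$ and $(0,v_2)$ over the same point of $F$. For the cocharacter $\eta=(1,-1)$, these are the limits of the equivalent arcs $(v_1,\eta(t)v_2)$ and $(\eta(t)^{-1}v_1,v_2)$. This contradicts separatedness. So, after renumbering, $U^K\subset\{v_1,v_3\ne0\}$. Properness gives equality as in Step 3. ∎

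## 4. The resolution

By Proposition 3.1, $\mathcal Z$ is locally $\{v_3=0\}$, so it is smooth. We compute its codimension in §5. The stack $\widehat{\mathcal P}$ is the square root stack of $\operatorname{Bl}_{\mathcal Z}\mathcal P^H$ along the exceptional divisor. It is smooth, proper and Deligne–Mumford. The complement of its exceptional divisor $\widehat{\mathcal E}$ is $\mathcal P^{\rm klt}$.

Let $\mathcal K$ be either $\mathcal P^K$ or $\mathcal P^M$; the latter is of type (a) in every chart. We construct $\Psi:\widehat{\mathcal P}\to\mathcal K$.

**Local construction.** Up to base change along $U/\!/G\to V/\!/G$,
$$
\widehat{\mathcal P}=\big[\{(s,v)\in\mathbb A^1\times V: v_1,v_2,v_3\ne0\}\big/(G\times\mathbb G_m)\big],\qquad \Phi=(v_0,v_1,v_2,s^2v_3).
$$
Here $h\in\mathbb G_m$ sends $(s,v_3)$ to $(h^{-1}s,h^2v_3)$.

In the basis dual to $\chi_1,\chi_2$, let $\gamma$ be the cocharacter $(1,1)$ in case (a), and $(0,2)$ in case (b). It is central in $G$: in case (b), $G$ preserves $\mathcal K$ and so cannot interchange $\chi_1$ and $\chi_2$. Define
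$$
\Psi=\gamma(s)^{-1}\Phi=(v_0,\ \gamma(s)^{-1}v_1,\ \gamma(s)^{-1}v_2,\ v_3).\tag{4.1}
$$
This is regular at $s=0$, takes values in $\mathcal K$, and is equivariant for $(g,h)\mapsto g\gamma(h)$.

The kernel of this homomorphism is a copy of $\mathbb G_m$. It acts on $s$ with weight $-1$, on $V_1\oplus V_2$ through $\gamma^{-1}$, and trivially on $V_0\oplus V_3$. So (4.1) is the standard presentation of a weighted blowup.

- In case (a), the centre is $\{v_1=v_2=0\}$, and the strict transforms of $\{v_1=0\}$ and $\{v_2=0\}$ are removed. This is a Kirwan-type blowup of the strictly polystable locus.
- In case (b), it is the full weighted blowup of the non-klt locus $\{v_2=0\}$.

**Gluing.** Two local maps $\Psi$ and $\Psi'$ are identified away from $\widehat{\mathcal E}$, since both restrict to the inclusion of $\mathcal P^{\rm klt}$. The diagonal of $\mathcal K$ is affine and $\widehat{\mathcal P}$ is normal. So it suffices to extend this identification over the strict henselization $R$ at a generic point of $\widehat{\mathcal E}$.

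Both maps lie over the same $R$-point of $P$, so both lift to the chart of $\Psi$. Up to $G(R)$, they differ by $\eta(s)$ for a cocharacter $\eta$ of $T$. Both special points have $v_3\ne0$, so $\eta=(k,-k)$.

In case (a), both special points have infinite stabilizer, so $v_1=v_2=0$ at both. This forces $1-k>0$ and $1+k>0$. In case (b), $v_1$ is regular and nonzero at both special points. In either case $k=0$, so the identification extends. The cocycle condition holds on a dense open set, hence everywhere. Thus $\Psi$ is defined globally.

Let $\mathcal I_k\subset\mathcal O_{\mathcal K}$ be the ideal of functions whose pullback vanishes to order at least $k$ along $\widehat{\mathcal E}$. In each chart this is the weight filtration of (4.1). The maps $\Psi^*\mathcal I_k\to\mathcal O(-k\widehat{\mathcal E})$ therefore identify $\widehat{\mathcal P}$ globally with the stated open part of the weighted blowup of $\mathcal I_\bullet$.

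**The coarse space.** The fibre of the coarse space over a non-klt point of $P$ is a finite quotient of $\mathbb P(V_1)\times\mathbb P(V_2)\times\mathbb P(V_3)$, where the first two factors are weighted. Up to finite ambiguity, $\Phi$ determines the first two coordinates and $\Psi$ determines the third. So the proper map to $P^H\times_PP^K$ is finite. It is birational onto the main component and has normal source, so it is the normalization.

This proves Theorem A, apart from the codimension of $\mathcal Z$.

## 5. The boundary and the cycle class map

Let $\mathcal F\subset\mathcal P^M$ be the locus with infinite stabilizer, locally $\{v_1=v_2=0\}$. Let $\widetilde{\mathcal F}\to\mathcal F$ be the double cover that chooses an isomorphism $\lambda:\mathbb G_m\to\operatorname{Aut}^0(X,D)$. In this section we use $\Psi$ with target $\mathcal P^M$, so that $\widehat{\mathcal E}$ maps to both $\mathcal F$ and $\mathcal Z$.

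**Proposition 5.1.** *There are corresponding decompositions $\mathcal F=\bigsqcup_{\ell\in\mathcal L}\mathcal F_\ell$ and $\mathcal Z=\bigsqcup_{\ell\in\mathcal L}\mathcal Z_\ell$ into open and closed substacks. They satisfy*
$$\operatorname{codim}\mathcal Z_\ell=c_\ell,\qquad\mathsf E(\widetilde{\mathcal F}_\ell)-\mathsf E(\mathcal F_\ell)=B_\ell,\qquad \mathsf E(\mathcal Z_\ell)=Z_\ell .$$

*Proof.* Let $(X,D,\lambda)\in\widetilde{\mathcal F}$. Log canonicity gives $\operatorname{wt}(\pm\lambda)\le0$, so the equation of $D$ has weight zero.

**Toric surfaces.** Suppose $X=X_\tau$ and that $\ell=\lambda^\perp$ is not conjugate to $\mathbb Rp_1$ or $\mathbb Rp_2$. Let $\mu$ generate $\ell\cap\mathbb Z^3$, and put $\zeta=x^\mu$. The equation of $D$ is $(x_1x_2x_3)^{d/3}g(\zeta)$, where $g=\sum_{w\mu\in\mathsf W}g_w\zeta^w$.

The pair is crepant birational to the product of $(\mathbb P^1,0+\infty)$ and $(\mathbb P^1,\sum\beta_pp)$, where
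$$
\beta_0=1+\tfrac3dw_{\min},\qquad\beta_\infty=1-\tfrac3dw_{\max},\qquad\beta_p=\tfrac3d\operatorname{ord}_pg\quad(p\in\mathbb C^*).
$$
The $\beta_p$ sum to $2$, and none equals $1$. The pair is lc exactly when all $\beta_p<1$. Its source is then $(\mathbb P^1,\sum\beta_pp)$.

If the least entry of $\mu$ is $-1$, then $\mu$ is a root, because the alternative $\mu=p_i$ with $a_i=1$ has been excluded. If both $\pm\mu$ were roots, then $\mu=e_i-e_j$. This is impossible, since no point of $\mathsf W$ has a zero coordinate. So $\ell$ contains $\varepsilon\in\{0,1\}$ roots. Put $k_\pm=\#(\mathsf W\cap\ell_\pm)$.

- If $\varepsilon=0$, then $|w|\le d/6$, so $\beta_0,\beta_\infty\ge\frac12$. The pair is lc exactly when $g$ has exponents of both signs. This locus has $\mathsf E=(q-1)[k_+][k_-]$.
- If $\mu\in\ell_+$ is a root, then $\beta_0\ge\frac12$, $\beta_\infty\ge0$ and $k_+=\lceil d/3\rceil$. We must also remove those $g$ with a zero of order at least $k_+$ in $\mathbb C^*$. At most one $\beta_p$ exceeds $1$, so this subtracts $(q-1)[k_-]$.

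In both cases the lc locus is nonempty exactly when $k_\pm>0$, and it then has
$$\mathsf E=q^\varepsilon(q-1)[\alpha_+][\alpha_-].\tag{5.1}$$
For nonemptiness in the second case, note that $k_+\ge2$.

**Pencils.** By (P4), every remaining $(X,\lambda)$ lies in a mutation pencil. On $Q_{s,t}$ the equations of weight zero are the forms $g(y,z)$. The crepant birational class of the pair is defined by $g^{-3/d}\frac{du}u\wedge dy\wedge dz$ on the affine cone. So log canonicity and the source are independent of $(s,t)$. We index the whole pencil by the line $\ell=\mathbb Rp_3$ of its member $Q_{0,1}$. For this line, $\varepsilon=1$ exactly when $b=1$.

Together with Lemma 2.2(1), this partitions $\mathcal F$ into pieces indexed by $\mathcal L$. By (P3) and (P4), an equivariant deformation of $(X,\lambda)$ is trivial or stays in its pencil. So the pieces are open, and hence closed. The fibres of $\widehat{\mathcal E}\to\mathcal Z$ are connected, so $\mathcal Z$ inherits the decomposition.

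**Dimensions.** At a point of $\mathcal F_\ell$, the nonzero weight parts of the tangent space are $V_1$ and $V_2$. By (P3) their dimensions are $m_+$ and $m_-$, in some order.

The pairs of $\mathcal F$ over one point of $P$ are parametrized by a finite quotient of $\mathbb P(V_3)$. By (P1) they have isomorphic sources. On a fixed $(X_\tau,\lambda)$ as above, the source determines $g$ up to automorphisms and finitely many choices. Indeed, if $\varepsilon=0$, then $0$ and $\infty$ lie in the support of $\sum\beta_pp$, and the torus induces every automorphism of $\mathbb P^1$ fixing both. If $\varepsilon=1$, then $0$ lies in the support, and the torus and root group induce every automorphism fixing $0$. Allowing for the pencil parameter, we get $\dim V_3\le c_\ell$.

In a pencil, letting $(s,t)\to0$ degenerates every $(Q_{s,t},g)$ to $(\{uu'=0\},g)$. This limit is slc, because the crepant structure of each component is given by the same differential form as above. So the non-isomorphic pairs on $Q_{1,0}$ and $Q_{0,1}$ have the same image in $P$, and $\dim V_3\ge2$. Hence $\dim V_3=c_\ell$ in all cases. This completes the proof of Theorem A.

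**Hodge–Deligne polynomials.** Fix the sign of $\lambda$. The sum of $1/\mathsf E(\operatorname{Aut}(X,\lambda))$ over the surfaces belonging to $\ell$ is $[c_\ell]q^{-\varepsilon}/(q-1)^2$. This is clear if $c_\ell=1$. For a pencil the sum is
$$\frac2{(q-1)^2}+\frac1{q-1}\quad(b>1),\qquad\qquad\frac{1+q^{-1}}{(q-1)^2}\quad(b=1).$$
Multiplying by (5.1) gives $\Theta_\ell=[c_\ell][\alpha_+][\alpha_-]/(q-1)$.

The actions $\lambda$ and $-\lambda$ are conjugate only for $\ell=\ell_0$. For $\ell\ne\ell_0$ we therefore have $\mathsf E(\mathcal F_\ell)=\Theta_\ell$ and $\mathsf E(\widetilde{\mathcal F}_\ell)=2\Theta_\ell$.

For $\ell_0$ we have $\mathsf E(\widetilde{\mathcal F}_{\ell_0})=\Theta_{\ell_0}$. The involution $u\leftrightarrow u'$ inverts $\lambda$ and fixes every $g$. So on each of the two surfaces, $\widetilde{\mathcal F}$ and $\mathcal F$ are gerbes over the same stack, with groups $\mathbb G_m$ and $O_2$. Since $\mathsf E(BO_2)=q/(q^2-1)$, we get $\mathsf E(\mathcal F_{\ell_0})=\frac q{q+1}\Theta_{\ell_0}$. This gives $B_\ell$ in all cases.

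By §4, $\widehat{\mathcal E}$ is the quotient by $\mathbb G_m$ of the part $\{v_1,v_2\ne0\}$ of the weighted normal cone of $\mathcal F$. That cone is an affine space bundle with fibre $V_1\oplus V_2$. The deleted part consists of the zero section and a punctured affine space bundle over $\widetilde{\mathcal F}$. Hence
$$
\mathsf E(\widehat{\mathcal E}_\ell)=\Theta_\ell\,\frac{(q^{m_+}-1)(q^{m_-}-1)}{q-1}\quad(\ell\ne\ell_0),
$$
$$
\mathsf E(\widehat{\mathcal E}_{\ell_0})=\Theta_{\ell_0}\,\frac{\frac q{q+1}(q^{2m}-1)-(q^m-1)}{q-1}.
$$
Both expressions equal $[c_\ell]Z_\ell$. Finally, $\widehat{\mathcal E}_\ell$ is a $\mu_2$-gerbe over a $\mathbb P^{c_\ell-1}$-bundle over $\mathcal Z_\ell$. So $\mathsf E(\mathcal Z_\ell)=Z_\ell$. ∎

**Proof of Theorem B.** A stack $\mathcal X$ has the *Chow–Künneth generation property* if $A_*(\mathcal X)\otimes A_*(\mathcal Y)\to A_*(\mathcal X\times\mathcal Y)$ is surjective for every finite type stack $\mathcal Y$ stratified by quotient stacks. We use the following facts from [CL, §3].

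- The property holds for $B\mathbb G_m$.
- It passes to products, open substacks, affine and projective bundles, finite unions of strata, and images under proper surjections of Deligne–Mumford type.
- For a smooth proper Deligne–Mumford stack, it implies that the cycle class map is an isomorphism.

The property holds for $[\mathbb P^k/\Gamma]$, for any linear algebraic group $\Gamma$. Indeed, take a Borel subgroup $B\subset\Gamma^0$ with maximal torus $T$. Then $[\mathbb P^k/T]$ is a projective bundle over $BT$. Replacing $T$ by $B$ does not change Chow groups, even after taking a product with $\mathcal Y$. The map $[\mathbb P^k/B]\to[\mathbb P^k/\Gamma]$ is representable, proper and surjective.

Stratify $\mathcal P^{\rm klt}$ by the surface $X$, and stratify $\mathcal F$ by $(X,\pm\lambda)$. There are finitely many strata, and each is open in some $[\mathbb P^k/\Gamma]$. So both stacks have the property. The divisor $\widehat{\mathcal E}$ is open in a tower of affine bundles over $\mathcal F\times B\mathbb G_m$, so it has the property too. Hence so do $\widehat{\mathcal P}=\mathcal P^{\rm klt}\sqcup\widehat{\mathcal E}$ and its image $\mathcal P^H$. ∎

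## 6. Counting klt pairs

Let $n\in\{1,d\}$ and $N=\binom{n+2}2$. In this section $\mathsf W$ and $\Sigma_\tau$ are defined with $n$ in place of $d$, and $\tau$ ranges over triples with $a_3\le d$. The case $n=1$ will be used to compute $\mathsf E(\mathcal M)$. Put
$$
I_\tau(n)=\sum_{\text{rays }\rho}f_\tau(\rho)[\mathsf W^\ge(\rho)]-\sum_{\text{chambers }\sigma}f_\tau(\sigma)[\mathsf W^\ge(\sigma)],
$$
with cones taken modulo $\mathfrak S_\tau$.

Embed the surfaces by a fixed multiple of $-K$. This gives $\mathcal M=[Y_0/\mathbf G]$, where $\mathbf G$ is a projective linear group and $Y_0$ is smooth and locally closed in a Hilbert scheme. Let $Y\to Y_0$ be the $\mathbb P^{N-1}$-fibration of divisors of degree $n$. Embed $Y$ equivariantly in a projective space.

Let $\mathcal Y^{\rm nlc}\subset[Y/\mathbf G]$ be the locus where $(X,\frac3nD)$ is not lc. For $n=1$ it is everything. For $n=d$ its complement is $\mathcal P^M$, by Lemma 2.2(1).

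**Proposition 6.1.** *Let $\mathcal Y'$ parametrize lc pairs in $[Y/\mathbf G]$ together with a divisorial lc place, up to scaling. Then*
$$\sum_\tau I_\tau(n)=\mathsf E(\mathcal Y^{\rm nlc})+\mathsf E(\mathcal Y').$$

*Proof.* We attach a graph to each pair, and count vertices minus edges in two ways.

**Step 1: the graph.** A point of the spherical building of $\mathbf G$ is a nonzero real cocharacter $\lambda$, up to positive scaling and conjugation by its parabolic subgroup $P_\lambda$. For $y=(X,D)\in Y$, let $\operatorname{Deg}(y)$ be the set of points for which $y_\lambda=\lim_{t\to0}\lambda(t)y$ lies in $Y$.

The rational points of $\operatorname{Deg}(y)$ are the test configurations of $X$ with central fibre in $\mathcal M$. Since the limit surface is integral, each point defines a valuation $v_\lambda$ on $X$, up to scaling. The valuation determines the weighted flag of $\lambda$, and hence the point.

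Choose finitely many $\mathbf G$-conjugacy classes of rational rays, including:

- the actions on the non-toric surfaces in $\mathcal M$;
- the rays of each $\Sigma_\tau$, and the rays $\pm e_i$;
- the rays of $N_\tau$ orthogonal to a nonzero weight on $\operatorname{Lie}\mathbf G$, or to a nonzero difference of weights on the ambient space of $Y$.

Refine each $\Sigma_\tau$ by all rays in these classes. Call a point of $\operatorname{Deg}(y)$ a *vertex* if it belongs to one of the classes.

For any other point, the limit surface is some $X_\tau$, and the point lies in an open chamber $\sigma$ of a unique maximal torus of its automorphism group. The parabolic subgroup and the limit are constant on $\sigma$. The limits along the two boundary rays specialize to this limit, so they also lie in $Y$. Call the resulting closed arc an *edge* of type $(\tau,\sigma)$. Each non-vertex lies on exactly one edge. No nontrivial element of $\mathfrak S_\tau$ preserves a chamber, so we may orient all edges according to their types.

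Put
$$\nu(\lambda)=\frac{v_\lambda(D)}{A(\lambda)}=\frac n3+\frac{\operatorname{wt}(\lambda)}{A(\lambda)}.$$
On an edge, $\operatorname{wt}$ and $A$ are linear, and $\operatorname{wt}$ has constant nonzero sign in the interior. So $\nu$ is constant or strictly monotone on each edge. Let $\Gamma_y$ be the subgraph where $\operatorname{wt}\ge0$.

Put $r=1/\operatorname{lct}(X;D)$. If $r<n/3$, then $\Gamma_y$ is empty. Otherwise Lemma 2.2(2) shows that $\Gamma_y$ contains every divisorial lc place of $(X,\frac1rD)$. These are exactly its rational points where $\nu$ attains its maximum $r$.

**Step 2: at most two edges leaving a vertex of $\Gamma_y$ are non-descending for $\nu$. If there are two, $\nu$ is constant on both.**

Let $\lambda$ be the vertex, taken primitive, and write $y_\lambda=(X_0,D_0)$. Let $E$ be the divisor over $X_0$ defined by the action of $\lambda$. Its normalization is the rational quotient $\mathbb P^1$ of this action.

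The divisor $E$ has log discrepancy zero for $(X_0,D_0/\nu(\lambda))$, and $-(K_{X_0}+D_0/\nu(\lambda))$ is nef. Apply adjunction on the model extracting only $E$, or on $X_0$ if $E$ is a curve on it. The different $\sum\beta_pp$ on $\mathbb P^1$ is effective, and $\sum\beta_p\le2$.

An edge leaving $\lambda$ begins as $\lambda+\epsilon\eta$, with $\eta$ commuting with $\lambda$. These points also lie in $\operatorname{Deg}(y_\lambda)$, with the same limit and the same value of $\nu$. They define $\lambda$-invariant valuations on $X_0$. Let $\xi$ be a rational function of weight one. On semi-invariant functions these valuations have the form
$$g\xi^k\longmapsto k+\epsilon(a\operatorname{ord}_pg+bk),\qquad g\in\mathbb C(E),$$
for some $p\in\mathbb P^1$, $a>0$ and $b\in\mathbb R$.

For small $\epsilon$ they are therefore the monomial valuations along $E$ and the other invariant curve through $p$, on an equivariant log resolution. Since valuations determine points of the building, distinct edges give distinct points $p$. The log discrepancy of such a valuation for $(X_0,D_0/\nu(\lambda))$ is a positive multiple of $1-\beta_p$. So the edge is ascending, constant or descending according as $\beta_p>1$, $\beta_p=1$ or $\beta_p<1$. The claim follows from $\sum\beta_p\le2$.

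**Step 3: a vertex of $\Gamma_y$ with $\nu(\lambda)<r$ has an ascending edge.**

By semicontinuity, $1/\operatorname{lct}(X_0;D_0)\ge r$. By Lemma 2.2(2), a divisor computing this threshold gives $\eta\in\operatorname{Deg}(y_\lambda)$ with $\nu(\eta)\ge r>\nu(\lambda)$. The divisor is $\lambda$-invariant, being an lc place of an invariant lc pair. So we may choose $\eta$ commuting with $\lambda$.

The cocharacter $\eta$ is not a positive multiple of $\lambda$. It is not a negative multiple either, because $\operatorname{wt}(-\lambda)\le0$. Thus the limit $(y_\lambda)_\eta$ is toric, and it equals $y_{\lambda+\epsilon\eta}$ for small $\epsilon>0$. On its torus, $\operatorname{wt}$ is linear and $A$ is subadditive. Therefore
$$
\nu(\lambda+\epsilon\eta)\ge\frac n3+\frac{\operatorname{wt}(\lambda)+\epsilon\operatorname{wt}(\eta)}{A(\lambda)+\epsilon A(\eta)}>\nu(\lambda).
$$

By Steps 2 and 3, each non-maximal vertex has exactly one ascending edge and no constant edge. Match each such vertex with its ascending edge. What remains unmatched is the subgraph $\Gamma_y^{\max}$ where $\nu=r$.

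**Step 4: the maximal subgraph.** If $r=n/3$, then $\Gamma^{\max}_y$ has no edges, and its vertices are the lc places of $(X,\frac3nD)$.

Suppose $r>n/3$. Let $\mathcal D$ be the dual graph of the lc places of $(X,\frac1rD)$ on a log resolution. It is connected by Kollár–Shokurov connectedness. It has no cycle: a cycle $C'$ of curves on a smooth rational surface has $K+C'$ effective, and pushing forward would contradict the ampleness of $-(K_X+\frac1rD)$.

The vertices of $\Gamma_y^{\max}$ form a constructible subset of a finite union of flag varieties. They inject into the countable set of rational points of $\mathcal D$, so there are finitely many. By Step 2 there are also finitely many edges. The map $\lambda\mapsto v_\lambda/A(\lambda)$ from $\Gamma_y^{\max}$ to $\mathcal D$ is continuous and injective, and it has dense image by Step 1. So it is a homeomorphism, and $\Gamma_y^{\max}$ is a finite tree.

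Root this tree at its central vertex, or at the initial vertex of its central edge. Match every other vertex with the edge leading towards the root. Exactly one vertex is left.

The pairs $(y,\text{vertex of }\Gamma_y)$ and $(y,\text{edge of }\Gamma_y)$ form constructible sets $\mathbf V_0$ and $\mathbf V_1$, in finite unions of products of $Y$ with flag varieties. The trees above have bounded size, so all the matchings are constructible. Hence
$$
\frac{\mathsf E(\mathbf V_0)-\mathsf E(\mathbf V_1)}{\mathsf E(\mathbf G)}=\mathsf E(\mathcal Y^{\rm nlc})+\mathsf E(\mathcal Y').\tag{6.1}
$$

**Step 5: counting by type.** Fix the isomorphism class of a limit surface with its action, $(X_0,\lambda)$. For an edge, use any rational $\lambda$ in its open chamber.

By Białynicki-Birula, the points of $Y_0$ with such a limit under $\lambda$ form an affine space bundle over one orbit of the centralizer of $\lambda$. Over each of them, the divisors with $\operatorname{wt}\ge0$ form the projectivization of a vector space of dimension $\mathsf W^\ge(\lambda)$. Dividing by $\mathsf E(P_\lambda)$, we find that this type contributes
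$$
\frac{q^{\mathsf S^>(\lambda)-\mathsf R^>(\lambda)}}{\mathsf E(\operatorname{Aut}(X_0,\lambda))}\,[\mathsf W^\ge(\lambda)].
$$
The exponent is the rank of the positive part of the tangent complex of $\mathcal M$. Both it and $\mathsf W^\ge$ are constant in equivariant families. For non-toric $X_0$ we may therefore compute them on $Q_{1,0}$.

For $X_0=X_\tau$ the denominator is $(q-1)^2q^{\#(\mathsf R\cap\lambda^\perp)}$. The exception is when a transposition fixes $\lambda$; then it is $(q-1)^2q(q+1)$.

By (P4), the non-toric types correspond through $Q_{1,0}$ to the rays $\lambda\perp p_i$ with $i\in\{1,2\}$ and $a_i>1$. On such a ray the toric and non-toric types together give the factor
$$\frac1{(q-1)^2}+\frac1{q-1}=\frac q{(q-1)^2}.$$
In every case the total contribution is $f_\tau(\lambda)[\mathsf W^\ge(\lambda)]$. So the left side of (6.1) is $\sum_\tau I_\tau(n)$. ∎

The sums $I_\tau$ telescope. For $\tau=(1,1,1)$, let $n_t=\mathsf W^\ge(1,t,0)$ for $0\le t\le1$, and let $n_{t+}$ be its limit from the right. Pairing each interior ray with the chamber to its right gives
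$$
q^3(q-1)^2I_\tau=\frac{[n_1]-q[n_0]}{q+1}+J,\qquad J=\sum_{0<t<1}([n_t]-[n_{t+}]).\tag{6.2}
$$

For $\tau\ne(1,1,1)$, let $h=\mathsf W^>(e_3)$. Pair each ray $\rho\ne\pm e_3$ with the adjacent chamber $\rho'$ on the side of $-e_3$. The functional $-e_3$ is nonnegative on $\mathsf R$, positive on $p_1$ and $p_2$, and negative on $p_3$. So $f_\tau(\rho)=f_\tau(\rho')$, and
$$
\begin{aligned}
I_\tau={}&f_\tau(-e_3)[N-h]+\Big(f_\tau(e_3)-\sum_{\sigma\text{ adjacent to }e_3}f_\tau(\sigma)\Big)[h]\\
&+\sum_{\rho\ne\pm e_3}f_\tau(\rho)\big([\mathsf W^\ge(\rho)]-[\mathsf W^\ge(\rho')]\big).
\end{aligned}\tag{6.3}
$$
Both sums are taken modulo $\mathfrak S_\tau$. The last one involves only rays orthogonal to one of the $h$ weights that are positive on $e_3$.

**Proof of Theorem C.** First take $n=1$. In (6.2) we have $n_0=1$, $n_1=2$ and $J=0$. In (6.3) we have $h=0$, because $a_3>a_1a_2$. In both cases $I_\tau(1)=[3]f_\tau(0)$. No pair of degree one is lc, so Proposition 6.1 gives
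$$\mathsf E(\mathcal M)=\sum_\tau f_\tau(0).$$

Now take $n=d$. By (P5), the lc places of a pair in $\mathcal P^M$ correspond to its nontrivial test configurations inside $\mathcal P^M$, up to scaling. In a chart these are the cocharacters of $T$ with a limit in $\{v_3\ne0\}$, so they are multiples of $\pm(1,-1)$. There is one lc place if exactly one of $v_1,v_2$ vanishes. Over $\mathcal F$ there are two, and they form $\widetilde{\mathcal F}$. Hence
$$\mathsf E(\mathcal Y')=\mathsf E(\mathcal P^M\setminus\mathcal P^{\rm klt})+\mathsf E(\widetilde{\mathcal F})-\mathsf E(\mathcal F).$$

Since $\mathsf E([Y/\mathbf G])=[N]\,\mathsf E(\mathcal M)$, Propositions 5.1 and 6.1 give
$$
\mathsf E(\mathcal P^{\rm klt})=\sum_\tau\big([N]f_\tau(0)-I_\tau(d)\big)+\sum_\ell B_\ell=\sum_\tau\Delta_\tau+\sum_\ell B_\ell .
$$
Adding $\mathsf E(\mathcal Z)=\sum Z_\ell$ gives $\mathsf E(\mathcal P^H)$. Adding $\mathsf E(\widehat{\mathcal E})=\sum[c_\ell]Z_\ell$ instead gives $\mathsf E(\widehat{\mathcal P})$. Both stacks are smooth and proper, and their cohomology is algebraic by Theorem B. So for each of them $\mathsf E=\sum b_{2i}q^i$. The numerical values are computed in §7. ∎

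## 7. Degrees four, five and seven

Only the triples $(1,1,1)$, $(1,1,2)$ and $(1,2,5)$ occur, the last one for $d=5,7$. Counting monomials in (6.2) and (6.3) gives the following. The columns $n_0,n_1,J$ determine $\Delta_{(1,1,1)}=[N]f_{(1,1,1)}(0)-I_{(1,1,1)}$.

| $d$ | $n_0$ | $n_1$ | $J$ | $(q-1)^2\Delta_{(1,1,2)}$ | $\Delta_{(1,2,5)}$ |
|---|---|---|---|---|---|
| 4 | 6 | 9 | $q^8$ | $\frac{q^8+q}{q+1}-q^4$ | absent |
| 5 | 10 | 11 | $q^9+2q^{11}$ | $[3]\frac{q^{12}+q}{q+1}-q^5-q^7-q^{11}$ | $q[3][9]$ |
| 7 | 15 | 21 | $q^{16}+2q^{19}$ | $[3]\frac{q^{27}+q}{q+1}-q^{12}-q^{15}-q^{18}$ | $0$ |

The lines in $\mathcal L$ are as follows.

| $d$ | line | $c_\ell$ | $\alpha_\pm$ | $m_\pm$ |
|---|---|---|---|---|
| 4 | $\ell_0$ | 2 | 1, 1 | 3, 3 |
| 5 | $\ell_0$ | 2 | 1, 1 | 6, 6 |
| 5 | $\mathbb Rp_3$ for $(1,2,5)$ | 2 | 1, 1 | 9, 3 |
| 7 | $\ell_0$ | 2 | 2, 1 | 13, 13 |
| 7 | $\mathbb R(7,1,-2)$ for $(1,1,2)$ | 1 | 1, 1 | 17, 11 |

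We list coefficients starting from $q^0$. For $d=4$,
$$\mathsf E(\mathcal P^{\rm klt})=(0,1,2,4,3,2,1),\qquad \mathsf E(\mathcal Z)=(1,1,2,1,1).$$
Their sum $(1,2,4,5,4,2,1)$ agrees with [AL].

For $d=5$,
$$\mathsf E(\mathcal P^{\rm klt})=(-1,0,3,7,9,11,12,12,10,9,6,3,1),$$
$$\mathsf E(\mathcal Z)=(2,3,5,5,6,6,6,5,5,3,2).$$

For $d=7$ we have $\mathsf E(\mathcal Z)=[13][14]+[11][17]$, and
$$
\begin{aligned}
\mathsf E(\mathcal P^{\rm klt})=(&-1,-1,1,4,6,9,12,15,18,22,25,29,32,33,\\
&34,34,31,28,25,21,18,15,12,9,7,4,2,1).
\end{aligned}
$$
The sums are the lists in Theorem C. They are palindromic, as Poincaré duality requires. The count does not use this symmetry, so it provides an independent check.
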